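\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{notation}{\smallskip{\sc Notation.}\rm}{\smallskip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\title[Hot spots on the Sierpinski carpet]{The hot spots conjecture fails on the Sierpinski carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the second Neumann eigenvalue of the standard Sierpinski carpet has multiplicity two, and that almost every corresponding eigenfunction has no local extremum on the outer boundary. So the hot spots conjecture is false on the carpet. The main step is an estimate for the oscillations of the eigenfunctions on the cells along the bottom line.
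\end{abstract}
\maketitle

\section{Introduction}
We study the location of the extrema of the second Neumann eigenfunctions on the Sierpinski carpet. The hot spots conjecture of J. Rauch predicts that in an insulated body such extrema lie on the boundary (see \cite{BanBur}). For Euclidean domains, it is true on triangles \cite{JM}, and false on some planar domains with holes \cite{BW} and on some convex sets of high dimension \cite{dD}. The study of the conjecture on fractals began with the following result \cite{Ruan}.

\begin{theorem}[H.-J. Ruan]
On the Sierpinski gasket, each eigenfunction of the second Neumann eigenvalue attains its maximum and minimum at boundary vertices.
\end{theorem}

Positive answers were later obtained for other gaskets \cite{LR,RZ} and for the Vicsek set \cite{IS}, and a negative answer for the hexagasket \cite{LLR}. These fractals are finitely ramified, and their eigenfunctions can be computed by spectral decimation. No such algorithm is known on the Sierpinski carpet, where even the resistance scaling factor is only known approximately. As far as we know, the conjecture has not been decided there. We will show that it fails, and that it fails generically.

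Let $Q=[0,1]^2$. The carpet $K$ is the attractor of the eight maps
\[F_i(z)=\frac{z+q_i}{3},\qquad q_i\in\{0,1,2\}^2\setminus\{(1,1)\}.\]
Its boundary as a self-similar set, which plays the role of the three vertices of the gasket, is the outer square $\partial K:=\partial Q$. Let $\mu$ be the normalized Hausdorff measure, and let $(\mathcal E,\mathcal F)$ be the Dirichlet form of the Brownian motion on $K$. It was constructed in \cite{BB89,KZ}, and is unique up to a constant factor \cite{BBKT}. We write $0=\lambda_1<\lambda_2\leq\cdots$ for its eigenvalues in $L^2(K,\mu)$. First, we identify the eigenfunctions in question.

\begin{theorem}\label{thmA}
The eigenspace of $\lambda_2$ has dimension two. It is spanned by $u$ and $v(x,y)=u(y,x)$, where
\[u(1-x,y)=-u(x,y),\quad u(x,1-y)=u(x,y),\quad u(x,y)>0\text{ for }x>\tfrac12.\]
\end{theorem}

We normalize $\max u=1$. Every second eigenfunction is a multiple of $u_\alpha=u\cos\alpha+v\sin\alpha$ for some $\alpha\in\mathbb R/2\pi\mathbb Z$. Our main result is the following.

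\begin{theorem}\label{thmB}
The set of $\alpha$ for which $u_\alpha$ has a local maximum or a local minimum at a point of $\partial K$ has Hausdorff dimension less than $1$. In particular, for all $\alpha$ in an open set of full measure,
\begin{equation}\label{eqfail}
\min_Ku_\alpha<\min_{\partial K}u_\alpha\leq\max_{\partial K}u_\alpha<\max_Ku_\alpha.
\end{equation}
\end{theorem}

Theorem \ref{thmB} comes from an estimate for the map $\Phi=(u,v):K\to\mathbb R^2$ on the cells along the bottom line. Let $\rho$ be the resistance scaling factor of $K$, and let
\[Q_{n,i}=[\tfrac{i-1}{3^n},\tfrac{i}{3^n}]\times[0,\tfrac1{3^n}],\qquad 1\leq i\leq3^n.\]

\begin{theorem}\label{thmC}
There exist $\kappa<8$ and $C>0$ such that for all $n\geq1$,
\[\sum_{i=1}^{3^n}\frac{1}{\diam\Phi(K\cap Q_{n,i})}\leq C(\kappa\rho)^n.\]
\end{theorem}

The number $8$ is exactly what has to be beaten. Near an extremum, an eigenfunction varies by $O((8\rho)^{-n})$ on a level-$n$ cell. So Theorem \ref{thmC} confines the exceptional angles to arcs of total length $O((\kappa/8)^n)$. This is a contact set argument in the style of A. D. Alexandrov. To see where the inequality $\kappa<8$ comes from, send a unit current horizontally through a cell. Along the three columns of the cell, the bottom row carries at least $\frac13,\frac12,\frac13$ of the current, and the reciprocals of these numbers add up to $8$. We will show that averaging between the columns makes the inequality strict, and that it can be iterated. No numerical information about $\rho$ is needed for this.

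The paper is arranged as follows. In Section 2, we collect known facts about $(\mathcal E,\mathcal F)$ and prove Theorem \ref{thmA}. In Section 3, we introduce conjugate functions on pre-carpets. In Section 4, we estimate them along the bottom line and at the corners. Theorems \ref{thmC} and \ref{thmB} are proved in Section 5. Section 6 contains a consequence for the heat equation and some questions.

We write $f\lesssim g$ when $f\leq Cg$ for a constant $C>0$, and $f\asymp g$ when $f\lesssim g\lesssim f$. Constants never depend on the depth of the pre-carpet under consideration.

\section{The Dirichlet form and the second eigenspace}
Let $K_0=Q$ and $K_N=\bigcup_iF_iK_{N-1}$. The pre-carpet $K_N$ is the closure of a Lipschitz domain. Its resistance $R_N$ is defined by
\begin{equation}\label{eqR}
R_N^{-1}=\min\Big\{\int_{K_N}|\nabla V|^2:V\in H^1(K_N),\ V|_{x=0}=0,\ V|_{x=1}=1\Big\}.
\end{equation}
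We will use four known facts.

\smallskip
(A) (\cite{BB90}). There is $\rho>1$ such that $R_N\asymp\rho^N$.

(B) (\cite{BBKT,Hino,KZ}). The form $(\mathcal E,\mathcal F)$ is regular, strongly local, and invariant under the symmetries of $Q$. Moreover,
\[\mathcal F=\{f\in C(K):f\circ F_i\in\mathcal F\text{ for all }i\},\qquad\mathcal E(f)=\rho\sum_i\mathcal E(f\circ F_i).\]

(C) (\cite{BB99,BBKT}). Define $d_f,d_w$ by $3^{d_f}=8$ and $3^{d_w}=8\rho$. The semigroup $P_t$ has a continuous kernel $p_t$. There are $c_1,c_2>0$ such that, for $0<t\leq1$ and $s=(|z-z'|^{d_w}/t)^{1/(d_w-1)}$,
\[t^{-d_f/d_w}e^{-c_1s}\lesssim p_t(z,z')\lesssim t^{-d_f/d_w}e^{-c_2s}.\]
In particular, $\mathcal F$ embeds compactly in $L^2(K,\mu)$.

(D) (\cite{BB89,BB99}, see also \cite[Section 3.1]{BBKT}). Let $\Delta_N$ be the Neumann Laplacian on $K_N$. There are $t_N\asymp(8\rho/9)^N$ such that the resolvents $G_N=(1-t_N\Delta_N)^{-1}$ have the following properties. The functions $G_Nf$, with $N\geq0$ and $\|f\|_\infty\leq1$, have a common modulus of continuity. Along a subsequence, $G_Nf\to Gf$ uniformly on $K$ for each $f\in C(Q)$, where $G$ is the $1$-resolvent of $(\mathcal E,\mathcal F)$. We fix the constant factor in $\mathcal E$ by this limit.

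\begin{lemma}\label{lemheat}
Let $f$ be an eigenfunction with eigenvalue $\lambda_2$ and $\|f\|_\infty\leq2$.

(a). If $f\geq0$ on a connected open set $O\subset K$, then $f>0$ on $O$ or $f=0$ on $O$.

(b). Suppose $f\leq f(z_0)$ on $K\cap B(z_0,r)$. If $n$ is large enough in terms of $r$, then
\[0\leq f(z_0)-f(z)\lesssim(8\rho)^{-n}\quad\text{for }z\in K\cap B(z_0,2\cdot3^{-n}).\]
\end{lemma}
\textit{Proof.} (a). Suppose $f(z)=0$ and $K\cap B(z,r)\subset O$. Then $P_tf^+(z)=P_tf^-(z)$ for all $t$. Apply the lower bound in (C) to the left side and the upper bound to the right side, and let $t\to0$. For a small constant $\delta$, we get $\int_{B(z,\delta r)}f\,d\mu=0$. So the zero set of $f$ is open and closed in $O$.

(b). Let $w=f(z_0)-f$ and $t=(8\rho)^{-n}$. By (C), there is a constant $A$ such that $p_t(z,\cdot)\lesssim p_{At}(z_0,\cdot)$. Since $w^-=0$ on $B(z_0,r)$, (C) also gives $P_{At}w^-(z_0)\leq t$ for large $n$. Using $|P_sw-w|\leq2\lambda_2s$ and $w(z_0)=0$, we obtain
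\[w(z)\lesssim P_tw^+(z)+t\lesssim P_{At}w^+(z_0)+t=P_{At}w(z_0)+P_{At}w^-(z_0)+t\lesssim t.\]
This proves the lemma.\hfill$\square$\vspace{0.2cm}

Below, ``odd in $x$'' and ``even in $x$'' refer to the reflection $x\mapsto1-x$, and similarly for $y$. The open set $K^+=K\cap\{x>\frac12\}$ is connected. We also recall a standard consequence of strong locality: if $f\in\mathcal F$ vanishes on the relative boundary of an open set $O\subset K$, then $f1_O\in\mathcal F$ and $\mathcal E(f)=\mathcal E(f1_O)+\mathcal E(f1_{K\setminus O})$.\vspace{0.2cm}

\textit{Proof of Theorem \ref{thmA}.} Let $u$ minimize the Rayleigh quotient among functions odd in $x$. Then $\sgn(x-\frac12)|u|$ is also a minimizer, and hence an eigenfunction. The proof of Lemma \ref{lemheat} (a) works for any eigenvalue, so $u$ has no zero in $K^+$. Therefore the minimizer is unique up to a factor, is even in $y$, and can be taken positive on $K^+$.

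Split the eigenspace of $\lambda_2$ according to the parities in $x$ and $y$. An element odd in $x$ is a multiple of $u$, and an element odd in $y$ is a multiple of $v$. It remains to exclude a nonzero element $f$ that is even in both variables. We may assume $f(y,x)=\pm f(x,y)$.

If the sign is negative, $f$ vanishes on both diagonals of $Q$. Keep $f$ on the right sector between the diagonals, change its sign on the left sector, and replace it by $0$ on the other two. The result is odd in $x$ and has Rayleigh quotient $\lambda_2$, so it is a nonzero multiple of $u$. But it has zeros in $K^+$, a contradiction.

If the sign is positive, $f$ is invariant under all symmetries of $Q$. Let $\nu$ be the least Rayleigh quotient of a function in $\mathcal F$ that vanishes on $\{x=1\}$, and put
\[f_1(x,y)=f(\tfrac x3,\tfrac y3),\qquad f_2(x,y)=f(\tfrac{2-x}3,\tfrac y3).\]
By (B), $\mathcal E(f)=4\rho(\mathcal E(f_1)+\mathcal E(f_2))$, while $\|f\|_2^2=\frac12(\|f_1\|_2^2+\|f_2\|_2^2)$. In addition, $f_1+f_2$ has mean zero and $f_1-f_2$ vanishes on $\{x=1\}$. The parallelogram law gives $\lambda_2\geq8\rho\min\{\lambda_2,\nu\}$, so $\lambda_2\geq8\rho\nu$.

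On the other hand, let $\phi\geq0$ be a minimizer for $\nu$, and let $T(s)$ be the distance from $s$ to $2\mathbb Z$. Define
\[g(x,y)=\begin{cases}5\phi(T(3x),T(3y)),&x\leq\frac13,\\-3\phi(T(3x),T(3y)),&x\geq\frac13.\end{cases}\]
By (B), $g$ belongs to $\mathcal F$, has mean zero, and has Rayleigh quotient $8\rho\nu\leq\lambda_2$. So $g$ is an eigenfunction of $\lambda_2$. On $K^+$ it is nonpositive and not identically zero, and it vanishes on $\{x=1\}$. This contradicts Lemma \ref{lemheat} (a).\hfill$\square$\vspace{0.2cm}

We will prove Theorem \ref{thmC} on pre-carpets, and pass to the limit with the next lemma.

\begin{lemma}\label{lemapprox}
For $N$ in a subsequence, there are $u_N\in C(Q)$ such that $u_N|_{K_N}$ is a Neumann eigenfunction on $K_N$, odd in $x$ and nonnegative for $x\geq\frac12$, and $u_N$ converges uniformly on $Q$ to an extension of $u$.
\end{lemma}
\textit{Proof.} Let $\ell_N$ be the least Rayleigh quotient of a function in $H^1(K_N)$ that is odd in $x$. Choose a minimizer $u_N$ that is nonnegative for $x\geq\frac12$ and has maximum $1$. As a test function, take $-1$ on the left column, $1$ on the right column, and a scaled copy of $2V-1$ on the two remaining cells, where $V$ is the minimizer for $R_{N-1}$. This gives $\ell_N\lesssim R_{N-1}^{-1}(9/8)^N$, so $t_N\ell_N$ is bounded.

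Since $u_N=(1+t_N\ell_N)G_Nu_N$, the functions $u_N$ extend to a bounded equicontinuous family on $Q$ by (D). Pass to a further subsequence along which $u_N\to\tilde u$ uniformly and $t_N\ell_N\to\ell$. Then $\tilde u=(1+\ell)G\tilde u$ on $K$. So $\tilde u|_K$ is an eigenfunction with maximum $1$, odd in $x$ and nonnegative on $K^+$. It is not orthogonal to $u$, hence it equals $u$.\hfill$\square$

\section{Conjugate functions on pre-carpets}
The conjugate of a harmonic function with Neumann conditions on the holes is constant on each hole, and its differences measure currents. In this section we study such functions. Their discrete counterparts on the carpet appear in work on conformal dimension by Kwapisz \cite{Kw} and by Chen, Jiao and Qiu \cite{CJQ}.

\begin{notation}
(a). For $j\leq0$, set $K_j=Q$ and $R_j=1$. A \emph{cell of depth $j$} is a translated and scaled copy of the full square $Q$, in which we mark the copies of the closures of the components of $Q\setminus K_j$. These are its \emph{holes}. They are pairwise disjoint and do not meet the boundary of the cell. The row or column of three subsquares along any side of the cell consists of cells of depth $j-1$.

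(b). A \emph{block} is a rectangle tiled, in rows and columns, by at most nine congruent cells of the same depth.

(c). Let $z_{n,i}$ be the center of $Q_{n,i}$, and $o=(\frac12,\frac12)$.
\end{notation}

\begin{definition}
Let $O$ be an open subset of a union of cells with disjoint interiors. A function in $H^1_{loc}(O)$ is admissible if its gradient vanishes a.e. on the holes. Let $a$ be measurable, with $\Lambda^{-1}\leq a\leq\Lambda$. A continuous admissible function $w$ is an $a$-solution in $O$ if
\[\int a\nabla w\cdot\nabla f=0\]
for each admissible $f$ with compact support in $O$. When $a=1$, we call $w$ a solution.
\end{definition}

These notions are invariant under scaling. Testing with $(w-t)^+$ gives the \emph{maximum principle}: if $O$ is bounded and $w$ is continuous on $\overline O$, then $w\leq\max_{\partial O}w$. Here $\partial O$ is allowed to pass through holes. The same holds for periodic functions on a horizontal strip.

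On a block, or on a periodic strip of cells, the Dirichlet problem with continuous data has a unique solution, continuous up to the boundary. For smooth data, one minimizes the energy among admissible functions. The minimizer solves an elliptic equation off the holes with constant values on each hole, so it is continuous \cite[Chapter 8]{GT}. General data are handled by uniform approximation. Also, a solution that is constant on a side of a block extends across this side by odd reflection. The same is true for $a$-solutions in $H^1$, with $a$ reflected evenly.

The following duality is classical.

\begin{lemma}\label{lemdual}
On a cell of depth $j$, the minimum of $\int|\nabla f|^2$ over admissible $f\in H^1$ with $f=0$ on the bottom and $f=1$ on the top equals $R_j$.
\end{lemma}
\textit{Proof.} Take the cell to be $Q$. Let $V$ be the minimizer in (\ref{eqR}), extended to an element of $H^1(Q)$. For each competitor $f$, Green's formula gives
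\begin{equation}\label{eqjac}
\int_Q(\partial_xV\partial_yf-\partial_yV\partial_xf)=1.
\end{equation}
The integrand vanishes on the holes, so $1\leq R_j^{-1}\int|\nabla f|^2$. Conversely, the field $1_{K_j}\nabla V$ is divergence free in $(0,1)\times\mathbb R$. So $R_j1_{K_j}\nabla V=(\partial_yf,-\partial_xf)$ for some $f$. This $f$ is admissible, is constant on the bottom and on the top, and has energy $R_j$. The left side of (\ref{eqjac}) equals $1$ for it, so the two constants differ by $1$.\hfill$\square$\vspace{0.2cm}

Since the energies in (\ref{eqR}) and Lemma \ref{lemdual} are reciprocal, the usual planar proof of Harnack's inequality works uniformly in the depth. Cutoff functions and oscillation estimates of this kind were used for dual networks in \cite{CJQ}.

\begin{lemma}\label{lemharnack}
Let $D$ be a block of unit cells, let $k\geq0$, and let $D_k$ be the set of points of $D$ at distance at least $3^{-k}$ from $\partial D$. If $w\geq0$ is an $a$-solution in the interior of $D$, then $w(z)\leq C(k,\Lambda)w(z')$ for all $z,z'\in D_k$.
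\end{lemma}
\textit{Proof.} We may assume $w>0$. Let $j$ be the depth of the cells, and write $h=3^{-k-1}$ and $R=R_{j-k-1}$. For each side of $D$, the points at distance in $[0,h]$ from it form a row of cells of depth $j-k-1$, and so do the points at distance in $[2h,3h]$.

On the first row, place copies of the minimizer in Lemma \ref{lemdual}, vanishing on the given side. They fit together by symmetry. Extend by $1$ to the rest of $D$, and take the minimum $\eta_0$ over the four sides. Then $\eta=(2\eta_0-1)^+$ is admissible, has compact support in the interior of $D$, equals $1$ on $D_{k+1}$, and satisfies $\int|\nabla\eta|^2\lesssim3^kR$. Testing with $\eta^2/w$, we get
\[\int_{D_{k+1}}|\nabla\log w|^2\lesssim\Lambda^23^kR.\]

On the second row, do the same with Lipschitz near minimizers for (\ref{eqR}), chosen symmetric and constant near the two sides where they are prescribed. After mollifying, we get a smooth $\chi$ with $0\leq\chi\leq1$, supported in $D_{k+1}$ and equal to $1$ on $D_k$, whose Dirichlet integral \emph{off the holes} is $\lesssim3^k/R$.

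For almost every $t\in(0,1)$, the set $\{\chi=t\}$ contains a smooth Jordan curve surrounding $D_k$, on which $\log w$ is absolutely continuous. By the maximum principle, $\osc_{D_k}\log w\leq\int_{\{\chi=t\}}|\nabla\log w|$. Integrate in $t$, and recall that $\nabla w=0$ on the holes. The coarea formula gives
\[\osc_{D_k}\log w\leq\int|\nabla\chi||\nabla\log w|\lesssim\Lambda3^k,\]
which proves the lemma.\hfill$\square$

\section{Estimates along the bottom line}
In this section, we find how fast a positive solution can decay towards the bottom line. We first compare it with a periodic model, then estimate the model, and then treat the corners and variable coefficients.

\subsection{Comparison with periodic solutions}
Let $U^j$ be the minimizer in Lemma \ref{lemdual} on $Q$. By uniqueness,
\begin{equation}\label{eqsym}
U^j(1-x,y)=U^j(x,y),\qquad U^j(x,1-y)=1-U^j(x,y).
\end{equation}
Extend it by $U^j(x+1,y)=U^j(x,y)$ and $U^j(x,y+1)=U^j(x,y)+1$. These are even and odd reflections, so $U^j$ is a solution in the plane tiled by unit cells of depth $j$. It equals $\frac12$ on the line $y=\frac12$, and hence on the central hole if $j\geq1$. By the maximum principle, $U^j\leq\frac12$ below this line and $U^j\geq\frac12$ above it.

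Fix $j$, and tile $\mathbb R\times[0,1]$ by unit cells of depth $j$. Then $S_k=\mathbb R\times[0,3^{-k}]$ is tiled by cells of depth $j-k$, and
\[U_k(z)=U^{j-k}(3^kz)\]
is a solution in $S_k$ with period $3^{-k}$, equal to $0$ on the bottom and $1$ on the top.

\begin{lemma}\label{lemthird}
We have $\frac13U_{k+1}\leq U_k\leq U_{k+1}$ on $S_{k+1}$. In addition, $U_0\geq3^{-k}$ for $3^{-k}\leq y\leq1$.
\end{lemma}
\textit{Proof.} For the first claim, we may assume $k=0$ and $j\geq1$. The upper bound holds on $\partial S_1$, hence on $S_1$. For the lower bound, compare $U_0$ and $\frac13U_1$ in the strip $0<y<\frac12$ with the central holes of the unit cells removed. They agree for $y=0$ and $y=\frac12$, and $\frac13U_1\leq\frac12=U_0$ on the rest of the boundary. Iterating, we get $U_0\geq3^{-k}$ for $y=3^{-k}$, and the maximum principle gives the second claim.\hfill$\square$\vspace{0.2cm}

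The iteration in the next lemma is a version of the box method for boundary Harnack inequalities, see \cite{BasBur,DS}.

\begin{lemma}\label{lemside}
There is a constant $L$ with the following property. Let $\phi$ be continuous on $[x_0-L,x_0+L]\times[0,1]$ and a solution in the interior. If $\phi\leq1$ everywhere and $\phi\leq0$ for $y\in\{0,1\}$, then $\phi(x_0,y)\leq\frac12U_0(x_0,y)$ for $0\leq y\leq1$.
\end{lemma}
\textit{Proof.} Consider three consecutive cells in the rectangle, and let $M$ be the maximum of $\phi^+$ on them. Solve the Dirichlet problem on this block with data $\phi^+$, and reflect oddly across the top and the bottom. We get a solution $\tilde\phi\leq M$ on a $3\times3$ block, which vanishes on a side of the middle cell. Lemma \ref{lemharnack} for $M-\tilde\phi$ gives $\phi\leq\tilde\phi\leq qM$ on the middle cell, with an absolute constant $q\in(0,1)$. By iteration,
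\begin{equation}\label{eqexp}
\phi(x,y)\leq q^{L-|x-x_0|-2}.
\end{equation}

Let $\epsilon_k=q^{3^k2^{-k-1}L-2}$, and define $\phi_0=\phi$ and $\phi_{k+1}=\phi_k-\epsilon_kU_{k+1}$. Suppose that on $S_k\cap\{|x-x_0|\leq2^{-k}L\}$, we have $\phi_k\leq1$, and $\phi_k\leq0$ on the top and bottom. The scaled form of (\ref{eqexp}) gives $\phi_k\leq\epsilon_k$ on $S_k\cap\{|x-x_0|\leq2^{-k-1}L\}$. So the same hypothesis holds for $k+1$, and hence for all $k$. At $z=(x_0,y)$ with $3^{-n-1}\leq y\leq3^{-n}$, Lemma \ref{lemthird} now gives
\[\phi(z)\leq\epsilon_n+\sum_{k<n}\epsilon_kU_{k+1}(z)\leq U_0(z)\sum_{k=0}^\infty3^{k+1}\epsilon_k.\]
The last sum tends to $0$ as $L\to\infty$.\hfill$\square$

\begin{proposition}\label{prophopf}
Let $D=[0,M]\times[0,1]$ be a block of unit cells, and let $z_0$ be the center of one of them. If $w\geq0$ is continuous on $D$ and is a solution in the interior, then
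\[w\gtrsim w(z_0)U_0\quad\text{on }[\tfrac13,M-\tfrac13]\times[0,\tfrac13].\]
\end{proposition}
\textit{Proof.} Assume $w(z_0)>0$, and fix $k$ with $(L+1)3^{-k}\leq\frac13$. By Lemma \ref{lemharnack}, $w\geq b$ on $D_k$ for some $b\asymp w(z_0)$. This handles the points with $y\geq3^{-k}$. At the remaining points, apply the scaled form of Lemma \ref{lemside} to $U_k-w/b$ in $S_k$. We get $w\geq\frac b2U_k\geq\frac b2U_0$.\hfill$\square$

\subsection{A three term inequality}
Lemma \ref{lemthird} alone would only give the constant $9$ in Theorem \ref{thmC}. The improvement comes from the central hole.

\begin{lemma}\label{lemthree}
There is an absolute constant $\kappa_0\in[\frac{54}7,8)$ such that the following hold for $j\geq1$.

(a). For $0<y\leq\frac19$ and $x\in\mathbb R$,
\[\sum_{c=0}^2\frac{U_1(x,y)}{U_0(x+\frac c3,y)}\leq\kappa_0.\]

(b). For $0\leq y\leq\frac13$, we have $U_0(\frac12,y)\geq\frac7{18}U_1(\frac12,y)$.
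\end{lemma}
\textit{Proof.} The function $6U_0(\cdot,\frac13)-2$ takes values in $[0,1]$ by Lemma \ref{lemthird}, and equals $1$ on $[\frac13,\frac23]$. Let $\zeta$ be the even function of period $1$ such that
\[\zeta(x)=\min_{x\leq s\leq1/2}\big(6U_0(s,\tfrac13)-2\big),\qquad0\leq x\leq\tfrac12.\]
Let $Z$ be the periodic solution in $S_1$ with data $0$ on the bottom and $\zeta$ on the top. The holes in $S_1$ are invariant under translation by $\frac13$. Comparing boundary values, we get
\begin{equation}\label{eqZ}
U_0\geq\tfrac13U_1+\tfrac16Z,\qquad0\leq Z\leq U_1,\qquad\sum_{c=0}^2Z(x+\tfrac c3,y)\geq U_1(x,y).
\end{equation}

(a). By (\ref{eqZ}), $Z(z_{1,i})\geq\frac16$ for some $i$. Apply Proposition \ref{prophopf} to the nine cells of $S_1$ over $[-1,2]$. We obtain an absolute $\delta\in(0,1)$ such that $Z\geq\delta U_1$ for $y\leq\frac19$. So the numbers $p_c=Z(x+\frac c3,y)/U_1(x,y)$ satisfy $\delta\leq p_c\leq1$ and $\sum p_c\geq1$, and the sum in (a) is at most
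\[\sum_{c=0}^2\frac6{2+p_c}=9-\sum_{c=0}^2\frac{3p_c}{2+p_c}.\]
If every $p_c\leq1-\delta$, the last sum is at least $\frac3{3-\delta}$. Otherwise, it is at least $\sum p_c\geq1+\delta$. So we may take $\kappa_0=\max\{8-\frac\delta3,\frac{54}7\}$.

(b). The reflection $x\mapsto\frac23-x$ preserves the holes in $S_1$. The solution $Z(x,y)-Z(\frac23-x,y)$ vanishes for $x=\frac13$, for $x=\frac56$ and for $y=0$. It is nonnegative on $[\frac13,\frac56]\times\{\frac13\}$, because $\zeta(x)$ is a nonincreasing function of the distance from $x$ to $\frac12+\mathbb Z$. By the maximum principle and symmetry, $Z(\frac12,y)\geq Z(\frac16,y)=Z(\frac56,y)$. Now (\ref{eqZ}) gives $Z(\frac12,y)\geq\frac13U_1(\frac12,y)$, and (b) follows.\hfill$\square$

\begin{proposition}\label{propsum}
For $j\geq m\geq2$, we have $\sum_{i=1}^{3^m}U_0(z_{m,i})^{-1}\lesssim\kappa_0^m$, with a constant independent of $m$.
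\end{proposition}
\textit{Proof.} Let $g_k=U_{k+1}/U_k$, which has period $3^{-k}$. Since $U_m(z_{m,i})=\frac12$,
\[U_0(z_{m,i})^{-1}=2\prod_{k=0}^{m-1}g_k(z_{m,i}).\]
Sum over the ternary digits of $i-1$, starting with the leading one. Only $g_0$ depends on the leading digit, and its sum is at most $\kappa_0$ by Lemma \ref{lemthree} (a). Of the remaining factors, only $g_1$ depends on the next digit, and so on. Each $k\leq m-2$ contributes at most $\kappa_0$. The last step contributes at most $9$, by Lemma \ref{lemthird}.\hfill$\square$

\subsection{The corners}
At a corner, a solution may vanish on two sides, and we need an analogue of the function $xy$. Let $B^j$ be the solution on the unit cell of depth $j$ with boundary data $U^j(x,y)U^j(y,x)$. It is symmetric in $x$ and $y$, vanishes on the left side and on the bottom, and equals $U^j$ on the right side. By (\ref{eqsym}) and uniqueness, $B^j(x,y)+B^j(1-x,y)=U^j(x,y)$. Hence
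\begin{equation}\label{eqB}
B^j(\tfrac12,y)=\tfrac12U^j(\tfrac12,y),\qquad B^j(o)=\tfrac14.
\end{equation}
As before, we write $B_k(z)=B^{j-k}(3^kz)$ for $z\in Q_{k,1}$.

\begin{lemma}\label{lemcorner}
For $j\geq1$, we have $B_0\geq\frac7{54}B_1$ on $Q_{1,1}$.
\end{lemma}
\textit{Proof.} Let $A\geq0$ be the largest constant such that $B_0\geq AB_1$ on $Q_{1,1}$. Consider the solution
\[w(x,y)=B_0(x,y)+B_0(\tfrac23-x,y)\quad\text{on }[\tfrac16,\tfrac12]\times[0,\tfrac13].\]
On the top, one of the two points lies on the central hole, where $B_0=\frac14$. At the other one, $B_0\geq AB_1\geq\frac A2$. On the two vertical sides, (\ref{eqB}) and Lemma \ref{lemthree} (b) give
\[w=B_0(\tfrac16,y)+B_0(\tfrac12,y)\geq(\tfrac A2+\tfrac7{36})U_1.\]
As $\frac14>\frac7{36}$, the inequality $w\geq(\frac A2+\frac7{36})U_1$ holds on the whole boundary, and so on the rectangle. Setting $x=\frac13$, we find $B_0\geq(\frac A4+\frac7{72})B_1$ on the right side of $Q_{1,1}$. By symmetry and the maximum principle, this holds on all of $Q_{1,1}$. Therefore $A\geq\frac A4+\frac7{72}$, that is, $A\geq\frac7{54}$.\hfill$\square$

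\subsection{Variable coefficients}
The above estimates have room to spare, so they survive a small change of the coefficient.

\begin{proposition}\label{propstep}
There exist $\kappa_1\in(1,8)$, an integer $m\geq2$ and $\epsilon>0$ such that the following hold for $j\geq m+1$ and $1\leq a\leq1+\epsilon$. Let $w\in H^1(D)$ be a positive $a$-solution in the interior of a block $D$ of unit cells of depth $j$.

(a). If $D=[-1,2]\times[0,1]$, then $\sum_{i=1}^{3^m}w(z_{m,i})^{-1}\leq\kappa_1^mw(o)^{-1}$.

(b). If $D=Q$, then $w(z_{m,1})^{-1}\leq\kappa_1^mw(o)^{-1}$.
\end{proposition}
\textit{Proof.} Consider the admissible functions in $H^1_0(D)$ that equal $1$ on the central hole of $Q$. Let $W$ minimize $\int|\nabla f|^2$ in this class, and let $W_a$ minimize $\int a|\nabla f|^2$. Testing with $(w(o)W_a-w)^+$, we see that $w\geq w(o)W_a$.

First we estimate $W$. It is nonnegative, and equals $1$ on the top of $Q_{1,2}$. So the sum of its four rotations about $z_{1,2}$ is at least $1$ on $\partial Q_{1,2}$, and $W(z_{1,2})\geq\frac14$. Now apply Proposition \ref{prophopf} on $D\cap S_1$. In case (a), we get $W\gtrsim U_1\geq U_0$ on $[0,1]\times[0,\frac19]$. In case (b), we get $W\gtrsim U_1\geq\frac13U_2=\frac13B_2$ on the right side of $Q_{2,1}$, and then $W\gtrsim B_2$ on $Q_{2,1}$ by symmetry and the maximum principle. Proposition \ref{propsum} and Lemma \ref{lemcorner} give, respectively,
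\begin{equation}\label{eqW}
\sum_{i=1}^{3^m}W(z_{m,i})^{-1}\leq C_0\kappa_0^m,\qquad W(z_{m,1})^{-1}\leq C_0\kappa_0^m,
\end{equation}
with an absolute constant $C_0$. Choose $\kappa_1\in(\kappa_0,8)$, and then $m$ with $2C_0\kappa_0^m\leq\kappa_1^m$.

Next we compare $W$ and $W_a$. The function $\eta_0$ from the proof of Lemma \ref{lemharnack}, for the block $Q$ and $k=0$, is a competitor with energy at most $12R_{j-1}$. By the minimizing properties,
\[\int|\nabla(W_a-W)|^2=\int|\nabla W_a|^2-\int|\nabla W|^2\leq\epsilon\int|\nabla W|^2\leq12\epsilon R_{j-1}.\]
The central hole of $Q_{m,i}$ is separated from the bottom line by one cell of depth $j-m-1$. Lemma \ref{lemdual} on this cell and (A) give
\[|W_a(z_{m,i})-W(z_{m,i})|^2\leq12\epsilon R_{j-1}/R_{j-m-1}\lesssim\epsilon\rho^m.\]
By (\ref{eqW}), we can choose $\epsilon$, independent of $j$, such that $W_a\geq\frac12W$ at all the points concerned. Both claims follow.\hfill$\square$

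\section{Proof of the main theorems}
\subsection{The oscillation estimate}
The two eigenfunctions have the same eigenvalue, so their Wronskian is a divergence free current circulating around the central hole. We will apply Section 4 to its stream function.

Let $u_N$ be as in Lemma \ref{lemapprox}, and put $v_N(x,y)=u_N(y,x)$ and $\Phi_N=(u_N,v_N)$. Since $o\notin K$, Theorem \ref{thmA} shows that $(z-o)\cdot\Phi(z)>0$ on $K$. From now on, $N$ is so large that
\begin{equation}\label{eqpos}
(z-o)\cdot\Phi_N(z)\gtrsim1\quad\text{on }K_N.
\end{equation}
We view $Q$ as a cell of depth $N$, with central hole $H$. Set $a=|\Phi_N|^{-2}$ on $K_N$. Its values inside the holes do not matter, and we choose them so that the functions $a$ are equicontinuous on $Q$ and $a\asymp1$, uniformly in $N$.

\begin{lemma}\label{lemstream}
There is a continuous admissible function $\psi\in H^1_0(Q)$ such that
\[(\partial_y\psi,-\partial_x\psi)=J:=u_N\nabla v_N-v_N\nabla u_N\quad\text{on }K_N.\]
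It is a nonnegative $a$-solution in $(0,1)^2\setminus H$, and $\psi(z_{1,2})\gtrsim\rho^{-N}$.
\end{lemma}
\textit{Proof.} For Lipschitz $f$, the eigenvalue equations give
\begin{equation}\label{eqdiv}
\int_{K_N}J\cdot\nabla f=\int_{K_N}\big(\nabla v_N\cdot\nabla(u_Nf)-\nabla u_N\cdot\nabla(v_Nf)\big)=0.
\end{equation}
By density, the first integral vanishes for all $f\in H^1(K_N)$. So the extension of $J$ by zero is divergence free in $\mathbb R^2$. It equals $-\nabla^\perp\psi$ for an admissible $\psi\in H^1_0(Q)$, where $\nabla^\perp=(-\partial_y,\partial_x)$.

Locally, $aJ$ is the gradient of the argument of $\Phi_N$. By (\ref{eqpos}), the angle $\varphi$ from $z-o$ to $\Phi_N(z)$ is a single valued function in $H^1(K_N)$, and
\[aJ=\nabla^\perp\log|z-o|+\nabla\varphi.\]
Extend $\varphi$ to $H^1(Q)$. For each admissible $f\in H^1_0(Q)$ we have $\int_Q\nabla\varphi\cdot\nabla^\perp f=0$, and so
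\begin{equation}\label{eqpsi}
\int_Qa\nabla\psi\cdot\nabla f=-\int_Q\nabla\log|z-o|\cdot\nabla f=2\pi f|_H.
\end{equation}
As in Section 3, $\psi$ is continuous, so it is an $a$-solution off $H$. Taking $f=\psi$, we get $\int a|\nabla\psi|^2=2\pi\psi(o)$. In particular $\psi(o)\geq0$, and $0\leq\psi\leq\psi(o)$ by the maximum principle. Taking for $f$ the competitor $\eta_0$ used in Proposition \ref{propstep}, we get $1\lesssim\psi(o)R_{N-1}$ by the Cauchy--Schwarz inequality. Thus $\psi(o)\gtrsim\rho^{-N}$.

Finally, reflect $\psi|_{Q_{1,2}}$ oddly about the value $\psi(o)$ across the top of $Q_{1,2}$. This gives a nonnegative solution, for the reflected coefficient, on a block of two cells. It equals $\psi(o)$ on their common side. By Lemma \ref{lemharnack}, $\psi(z_{1,2})\gtrsim\psi(o)$.\hfill$\square$

\begin{lemma}\label{lemsumpsi}
There is $\kappa<8$ such that $\sum_{i=1}^{3^n}\psi(z_{n,i})^{-1}\lesssim\kappa^n\rho^N$ for $1\leq n<N$, uniformly in $n$ and $N$.
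\end{lemma}
\textit{Proof.} Let $X_n$ be the sum of the terms with $1<i<3^n$, and let $Y_n$ be the sum of the two corner terms. By Lemma \ref{lemstream} and Lemma \ref{lemharnack} on the block $[0,1]\times[0,\frac13]$,
\begin{equation}\label{eqstart}
X_n+Y_n\leq C(n)\rho^N.
\end{equation}
Take $\kappa_1,m,\epsilon$ from Proposition \ref{propstep}. By equicontinuity, there is $n_0$ independent of $N$ such that $\sup a\leq(1+\epsilon)\inf a$ on any three consecutive cells $Q_{n,i}$ with $n\geq n_0$. Multiplying $a$ by a constant does not change the equation, so the proposition applies on these cells.

Let $n\geq n_0$ and $n+m<N$. For $1<i<3^n$, use part (a) on $Q_{n,i}$ and its two neighbours. In a corner cell, use part (b), or its mirror image, for the corner subcell of level $n+m$, and use Lemma \ref{lemharnack} for the other subcells. We obtain
\[X_{n+m}\leq\kappa_1^mX_n+C(m)Y_n,\qquad Y_{n+m}\leq\kappa_1^mY_n.\]
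With (\ref{eqstart}) for $n<n_0+m$, this gives $X_n+Y_n\lesssim n\kappa_1^n\rho^N$. Any $\kappa\in(\kappa_1,8)$ will do.\hfill$\square$\vspace{0.2cm}

It remains to convert currents into oscillations.

\begin{lemma}\label{lemosc}
For $1\leq n<N$, we have $\psi(z_{n,i})\lesssim\rho^{n-N}\diam\Phi_N(K_N\cap Q_{n,i})$.
\end{lemma}
\textit{Proof.} Let $P=Q_{n+1,3i-1}$, the cell between the bottom line and the central hole of $Q_{n,i}$. Then $\psi=0$ on the bottom of $P$ and $\psi=\psi(z_{n,i})$ on its top. Let $V$ be the scaled minimizer of (\ref{eqR}) on $P\cap K_N$. It takes values in $[0,1]$, and its energy is $R^{-1}$, where $R=R_{N-n-1}$. Put $\xi=V(1-V)$.

On $P\cap K_N$ we have $v_N\leq0$ and $|\Phi_N|\asymp1$. So there is $\theta\in H^1(P\cap K_N)$, a branch of the argument of $\Phi_N$ minus a constant, such that
\[J=|\Phi_N|^2\nabla\theta,\qquad|\theta|\lesssim d:=\diam\Phi_N(K_N\cap Q_{n,i}).\]
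The set $P\cap K_N$ is attached to the rest of $K_N$ only along its vertical sides, where $\xi=0$. Hence $\xi^2\theta$, extended by zero, is a valid test function for $J$ in (\ref{eqdiv}). This gives $\|\xi J\|_{L^2(P\cap K_N)}\lesssim dR^{-1/2}$.

Identity (\ref{eqjac}) only uses the boundary values of $V$, so it also holds for $3V^2-2V^3$, whose gradient is $6\xi\nabla V$. Therefore
\[\psi(z_{n,i})\leq6\int_{P\cap K_N}\xi|\nabla V||J|\lesssim dR^{-1},\]
and the lemma follows from (A).\hfill$\square$\vspace{0.2cm}

\textit{Proof of Theorem \ref{thmC}.} By Lemmas \ref{lemsumpsi} and \ref{lemosc},
\[\sum_{i=1}^{3^n}\frac1{\diam\Phi_N(K_N\cap Q_{n,i})}\lesssim(\kappa\rho)^n.\]
Fix $n$ and let $N\to\infty$. The sets $K_N\cap Q_{n,i}$ decrease to $K\cap Q_{n,i}$, and $\Phi_N$ converges uniformly to a continuous extension of $\Phi$. So the diameters converge.\hfill$\square$

\subsection{The exceptional angles}
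We now deduce the main result.\vspace{0.2cm}

\textit{Proof of Theorem \ref{thmB}.} We have $u_{\alpha+\pi}=-u_\alpha$, and a quarter turn of $K$ shifts $\alpha$ by $\frac\pi2$. So it is enough to consider local maxima on the bottom line. For $r>0$, let $E_r$ be the set of $\alpha$ such that $u_\alpha\leq u_\alpha(z_0)$ on $K\cap B(z_0,r)$ for some $z_0\in[0,1]\times\{0\}$.

Let $n$ be large in terms of $r$. For each $i$, choose $z_i,z_i'\in K\cap Q_{n,i}$ such that the vector $e_i=\Phi(z_i)-\Phi(z_i')$ has length $\diam\Phi(K\cap Q_{n,i})$. If $\alpha\in E_r$ and its point $z_0$ lies in $Q_{n,i}$, then Lemma \ref{lemheat} (b) gives
\[|(\cos\alpha,\sin\alpha)\cdot e_i|=|u_\alpha(z_i)-u_\alpha(z_i')|\lesssim(8\rho)^{-n}.\]
This confines $\alpha$ to two arcs of length $l_i\lesssim(8\rho)^{-n}/|e_i|$. By Theorem \ref{thmC}, $\sum_il_i\lesssim(\kappa/8)^n$. For $0<s<1$, H\"older's inequality gives
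\[\sum_{i=1}^{3^n}l_i^s\lesssim3^{n(1-s)}(\kappa/8)^{ns}.\]
Letting $n\to\infty$, we conclude that
\begin{equation}\label{eqdim}
\dim_HE_r\leq\frac{\log3}{\log(24/\kappa)}<1.
\end{equation}
The same bound holds for $\bigcup_kE_{1/k}$, which proves the first statement. Outside the exceptional set, (\ref{eqfail}) holds. It is an open condition on $\alpha$, because $\alpha\mapsto u_\alpha$ is continuous into $C(K)$.\hfill$\square$

\section{A consequence and further questions}
Rauch's conjecture was originally about the long time behavior of the heat equation for typical initial data. On the carpet, the typical behavior is the opposite of the one predicted.

\begin{corollary}
There is an open dense set of $f\in L^2(K,\mu)$ with the following property. For some $\delta>0$ and all sufficiently large $t$, every point where $P_tf$ attains its maximum or minimum is at distance at least $\delta$ from $\partial K$.
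\end{corollary}
\textit{Proof.} Let $\Pi$ be the orthogonal projection onto the eigenspace of $\lambda_2$. By Theorem \ref{thmB}, the functions $f$ such that $\Pi f$ is a positive multiple of some $u_\alpha$ satisfying (\ref{eqfail}) form an open dense set. By (C) and the spectral theorem, $e^{\lambda_2t}(P_tf-\int f\,d\mu)\to\Pi f$ uniformly on $K$. The claim follows, since (\ref{eqfail}) remains true when $\partial K$ is replaced by a small closed neighbourhood.\hfill$\square$\vspace{0.2cm}

Theorem \ref{thmB} does not tell us what happens for a prescribed angle. It is possible that the symmetric eigenfunctions $u$ and $u+v$ are exceptional, with maxima at $(1,\frac12)$ and $(1,1)$. This would give the weakest form of the conjecture in \cite{BanBur}, which asks for only one eigenfunction with extrema on the boundary.

It is also natural to ask whether the extrema of almost every $u_\alpha$ avoid the boundaries of all the holes. Along the outer square we used the positivity of the stream function $\psi$. Along a non-central hole, the difference between $\psi$ and its value on the hole changes sign, and one would need to understand the stagnation points of the current. Finally, the bound (\ref{eqdim}) is not explicit, and we do not know whether the exceptional set is countable.

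\end{document}
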